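\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,enumerate,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Pb}{\bar\Phi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{Simultaneous confidence intervals with Bonferroni weights\\ chosen after seeing the data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Informative simultaneous confidence intervals (SCIs) have so far been obtained by fixing a family of dual tests and projecting the resulting confidence set. We prove a general principle that refers only to the reported bounds. Lower bounds have simultaneous coverage $1-\alpha$ under arbitrary dependence if they are monotone in the data and their own unadjusted p-values add up to at most $\alpha$. In a location model with any known error distribution, monotone flat-prior credible bounds are likewise confidence bounds. The proof uses the Knaster--Kuratowski--Mazurkiewicz lemma and needs no continuity. For normal estimates it follows that Bonferroni weights can be chosen after seeing the data, without any correction, so as to maximize a prespecified additive concave gain. The resulting SCIs are informative, and on every data set their gain is at least that of the informative SCIs for every graph and every information weight. We also improve the informative SCIs for any graph uniformly when the correlations are known. Finally we prove a converse. For slowly varying weights, monotonicity is necessary for coverage under arbitrary dependence, and no valid SCI can improve uniformly on the resulting bounds.
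\end{abstract}

\section{Introduction}

\subsection{Informative intervals and the choice of weights}

Suppose that we test $H_j:\theta_j\le 0$, $j=1,\ldots,m$, and also want an SCI $(L_1,\infty)\times\cdots\times(L_m,\infty)$ for $\theta$. The bounds that \citet{SB08} and \citet{G08} attach to the procedure of \citet{H79}, and to other Bonferroni-based closed tests, often stay at $0$ however strong the evidence is. This remains an obstacle in the reporting of clinical trials \citep{A26}. Informative SCIs avoid the defect and give up some power in return. They were developed for the Holm, hierarchical and fallback procedures by \citet{BS14} and \citet{SB14,SB15}. \citet{BKS24} extended them to all graphical procedures of \citet{B09}, and \citet{KB26} to group sequential trials. \citet{BK26} give projection algorithms for more general monotone weights.

These constructions use the partitioning principle \citep{SKH88,FS02}. One specifies a test for every $\mu\in\rr^m$, projects the set of retained points, and tunes the procedure by simulation. This leaves three questions. Which data-dependent ways of dividing $\alpha$ among the parameters are legitimate? Which of them is best? How can known correlations be used with a general graph? The third question is raised by \citet{BKS24}. With regard to the second, \citet{BK26} point to optimality considerations based on gains and losses.

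Our starting point is an identity in Appendix~B of \citet{BKS24}: the unadjusted p-values of their bounds add up to $\alpha$. A reader of the final report therefore sees ordinary weighted Bonferroni intervals, with weights that happen to depend on the data. We show that this property, together with monotonicity, already guarantees coverage, whatever method produced the bounds. Our results are as follows.

\begin{enumerate}[(i)]
\item Monotone bounds are valid if their error probability, computed as if the margins had been fixed in advance, is at most $\alpha$ for every data set (Theorem~\ref{thm_main}). This holds for any joint distribution, including discrete ones.
\item Maximizing an additive concave gain over the Bonferroni weights, at the observed data, gives valid and informative bounds (Theorem~\ref{thm_gain}). No projection of Bonferroni tests with continuous weights has a larger gain on any data set.
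\item Weights that vary slowly with the data are valid under arbitrary dependence if and only if stronger evidence for one parameter never lowers the weight of another. In that case the bounds are admissible among all valid SCIs (Theorem~\ref{thm_converse}).
\item With known correlations, the informative SCIs for every graph can be improved uniformly (Theorem~\ref{thm_corr}).
\end{enumerate}

Data-driven weights are usually justified by their independence of the null p-values \citep{WKF04,IH21}. We assume no such independence. The closest earlier conditions are the monotone weighting schemes of \citet{HBM07} and the sequential rejection principle of \citet{GS10}. There the levels depend on a set of rejected hypotheses, whereas here they depend directly on the data. Our condition also resembles the self-consistency condition of \citet{BR08} for the false discovery rate. In Bayesian terms, (i) extends the classical agreement between one-sided credible and confidence bounds from one parameter to several. Posterior statements about several parameters are in general not calibrated in this way \citep{M24}. To our knowledge, the principle in (i) is new.

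We fix the notation in the next subsection. Section~\ref{sec_method} contains results (i)--(iii), and Section~\ref{sec_examples} contains examples and result (iv). Section~\ref{sec_discussion} discusses the limits of the approach. Longer proofs are in the Appendix.

\subsection{Setting and graphical bounds}\label{sec_setting}

We observe $X=(X_1,\ldots,X_m)$ in a product $\cX=\cX_1\times\cdots\times\cX_m$ of Borel subsets of $\rr$. Large values of $X_j$ indicate large values of $\theta_j$. Inequalities between vectors are componentwise, and $x\ll y$ means $x_j<y_j$ for all $j$. We write $\ee_k$ for the unit vectors and $\one=(1,\ldots,1)$.

A model assigns to each $\theta\in\rr^m$ a set $\mathcal P_\theta$ of distributions of $X$. A \emph{rule} is a map $L:\cX\to[-\infty,\infty)^m$ that is measurable for the completion of each of these distributions.

\begin{definition}\label{def_basic}
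A rule $L$ is
\begin{enumerate}[(a)]
\item \emph{valid} if $P(L_j(X)\ge\theta_j\text{ for some }j)\le\alpha$ for all $\theta$ and all $P\in\mathcal P_\theta$;
\item \emph{monotone} if $x\le x'$ implies $L(x)\le L(x')$;
\item \emph{informative} if it is monotone and $L_j(x')>L_j(x)$ whenever $x\le x'$, $x_j<x_j'$ and $L_j(x)>-\infty$.
\end{enumerate}
\end{definition}

Part (c) corresponds to part (b) of Definition~1.1 in \citet{BKS24}. Their part (a) specifies which bounds may be infinite because of gatekeeping, and we treat this point separately.

Let $p_j(\mu_j;x_j)$ be a p-value for the hypothesis $\theta_j\le\mu_j$. We assume that it is non-decreasing in $\mu_j$, that $p_j(-\infty;x_j)=0$, and that
\begin{equation}\label{eq_pvalue}
P(X_j\ge x_j)\le p_j(\theta_j;x_j)\qquad\text{for all }P\in\mathcal P_\theta .
\end{equation}
By the \emph{normal case} we mean that $\cX=\rr^m$, $0<\alpha<1/2$ and
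\[
p_j(\mu_j;x_j)=\Pb\big((x_j-\mu_j)/\sigma_j\big),
\]
with known standard errors $\sigma_j$ and $\Pb=1-\Phi$. We write $\varphi$ for the standard normal density, $z=\Pb^{-1}$ with $z(0)=\infty$, and
\[
\Delta_\alpha=\Big\{a\in[0,\alpha]^m:\sum_{j=1}^m a_j=\alpha\Big\}.
\]

In the normal case, a family of levels $\alpha^\mu\in\Delta_\alpha$, $\mu\in\rr^m$, defines the \emph{projection bounds}
\begin{equation}\label{eq_proj}
L_j(x)=\inf\{\mu_j:\ \mu\in\rr^m,\ p_k(\mu_k;x_k)>\alpha_k^\mu\text{ for all }k\}.
\end{equation}
These are monotone, because the set on the right shrinks as $x$ increases. From a complete graph and an information weight $q\in(0,1)$, \citet{BKS24} construct levels of the form
\begin{equation}\label{eq_graph}
\alpha_j^\mu=q^{\mu_j\vee0}\,\nu_j(\mu)\,\alpha .
\end{equation}
The functions $\nu_j$ are continuous, non-decreasing in every component, and depend only on the positive parts of the $\mu_k$. We call the resulting rule \eqref{eq_proj} the \emph{graphical bounds}. They are informative and satisfy
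\begin{equation}\label{eq_fixed}
p_j(L_j(x);x_j)=\alpha_j^{L(x)},\qquad j=1,\ldots,m.
\end{equation}
For these facts see Propositions~2.2 and~2.5, Theorem~2.3 and equation~(B.1) of that paper.

\section{The method}\label{sec_method}

\subsection{A coverage principle}

We call a function $H(\mu;x)$ that is non-decreasing in $\mu$ an \emph{error bound} if
\begin{equation}\label{eq_H}
P\big(X_j\ge x_j\text{ for some }j\text{ with }\theta_j\le\mu_j\big)\le H(\mu;x)
\end{equation}
for all $\theta$, $P\in\mathcal P_\theta$, $x\in\cX$ and $\mu\in[-\infty,\infty)^m$. By \eqref{eq_pvalue}, the Bonferroni sum
\[
H_B(\mu;x)=\sum_{j=1}^m p_j(\mu_j;x_j)
\]
is an error bound under arbitrary dependence. In a location model $X=\theta+\varepsilon$, where $\varepsilon$ has a known distribution $F$, another error bound is
\[
H_F(\mu;x)=P(\varepsilon_j\ge x_j-\mu_j\text{ for some }j).
\]
Under the flat prior, the posterior distribution of $\theta$ is that of $x-\varepsilon$. Thus $H_F(\mu;x)$ is the posterior probability that $\theta_j\le\mu_j$ for some $j$.

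\begin{theorem}\label{thm_main}
Let $H$ be an error bound. Every monotone rule $L$ with
\begin{equation}\label{eq_budget}
H(L(x);x)\le\alpha\qquad\text{for all }x\in\cX
\end{equation}
is valid.
\end{theorem}

We call \eqref{eq_budget} the \emph{budget condition}. It does not suffice by itself. For example, spend all of $\alpha$ on the largest of $m$ independent normal estimates with equal means and variances. Then $H_B=\alpha$, but the error probability is $1-(1-\alpha)^m$.

The idea of the proof is to find one data point at which all relevant bounds fail together, and whose coordinates serve as fixed critical values for the whole error event. We use the following result of \citet{KKM29}. Let $A_1,\ldots,A_m$ be closed subsets of the unit simplex in $\rr^m$, and suppose that every point $v$ of the simplex lies in some $A_j$ with $v_j>0$. Then $A_1\cap\cdots\cap A_m\ne\emptyset$. Our use of it is close to the arguments of \citet{S67} for cores of cooperative games.

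\begin{lemma}\label{lem_cover}
Let $K_1,\ldots,K_m\subseteq\cX$ be compact and not all empty, and let $K$ be their union. There exist $x\in\cX$ and $J\subseteq\{1,\ldots,m\}$ such that
\begin{enumerate}[(a)]
\item for every $j\in J$, some $y\in K_j$ satisfies $y\le x$;
\item every $y\in K$ satisfies $y_j\ge x_j$ for some $j\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $R>0$ with $K\subseteq[-R,R]^m$. Put
\[
D_j=\big(K_j+[0,\infty)^m\big)\cup\{y\in\rr^m:y_j\ge R+1\},\qquad D=D_1\cup\cdots\cup D_m .
\]
These sets are closed, and with each point they contain all larger points. Let $C=m(2R+2)$. For $v$ in the unit simplex define
\[
t(v)=\min\{t\in\rr:Cv+t\one\in D\},\qquad \xi(v)=Cv+t(v)\one .
\]
Since $|t(v)-t(v')|\le C\|v-v'\|_\infty$, the map $\xi$ is continuous. By the minimality of $t(v)$, no point $y\ll\xi(v)$ lies in $D$. In particular, $\xi_k(v)\le R+1$ for all $k$.

The sets $A_j=\{v:\xi(v)\in D_j\}$ are closed and cover the simplex. Suppose that $v_i=0$ for some $i$. As $\max_k v_k\ge1/m$, we have
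\[
\xi_i(v)=t(v)\le R+1-C/m=-R-1 .
\]
Hence $\xi(v)$ lies above no point of $K$. Because $\xi(v)\in D$, it follows that $\xi_k(v)=R+1$ for some $k$. This $k$ satisfies $v_k>0$ and $v\in A_k$. The condition of Knaster, Kuratowski and Mazurkiewicz therefore holds, and we obtain a point $\xi=\xi(v)$ that lies in every $D_j$.

Let $J=\{j:\xi_j\le R\}$. For $j\in J$ we have $\xi\in K_j+[0,\infty)^m$, which is (a) for $\xi$. Every $y\in K$ lies in $D$, so $y_j\ge\xi_j$ for some $j$. This $j$ belongs to $J$ because $y_j\le R$, which gives (b) for $\xi$.

It remains to move $\xi$ into $\cX$. Let $S_k\subseteq\cX_k$ be the compact set of $k$th coordinates of points of $K$. Let $x_k$ be the smallest element of $S_k\cap[\xi_k,\infty)$, or $\max S_k$ if there is none. For $y\in K$, the inequality $y_k\le\xi_k$ implies $y_k\le x_k$, and $y_k\ge\xi_k$ implies $y_k\ge x_k$. So (a) and (b) hold for $x$.
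\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Fix $\theta$ and $P\in\mathcal P_\theta$, and let $E_j=\{y\in\cX:L_j(y)\ge\theta_j\}$. By inner regularity, it suffices to show that $P(X\in K_1\cup\cdots\cup K_m)\le\alpha$ for compact sets $K_j\subseteq E_j$ that are not all empty. Take $x$ and $J$ from Lemma~\ref{lem_cover}. By (a) and monotonicity, $\theta_j\le L_j(x)$ for all $j\in J$. By (b) and \eqref{eq_H},
\[
P(X\in K_1\cup\cdots\cup K_m)\le P(X_j\ge x_j\text{ for some }j\in J)\le H(L(x);x)\le\alpha. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor_main}\
\begin{enumerate}[(a)]
\item In the normal case, let $a:\rr^m\to\Delta_\alpha$ be any data-dependent allocation of the level. If the bounds
\begin{equation}\label{eq_La}
L^a_j(x)=x_j-\sigma_j\,z(a_j(x)),\qquad j=1,\ldots,m,
\end{equation}
are monotone, they are valid under arbitrary dependence.
\item In a location model, monotone lower bounds that always have joint flat-prior posterior probability at least $1-\alpha$ have simultaneous coverage at least $1-\alpha$.
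\item Consider a multiple test in which lowering p-values never removes a rejection, and in which the p-values of the rejected hypotheses always sum to at most $\alpha$. This test controls the familywise error rate strongly under arbitrary dependence.
\item If $M$ satisfies the budget condition, then $L_j(x)=\inf_{y\ge x}M_j(y)$ is valid, provided that it is measurable.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (b) are the cases $H_B$ and $H_F$. For (c), let $X_j$ be minus the $j$th p-value, and let $L_j=0$ if $H_j$ is rejected and $L_j=-\infty$ otherwise. In (d), $L$ is monotone and $L\le M$.
\end{proof}

The budget condition is shared by all projections of Bonferroni tests with continuous weights. These include the graphical bounds and the penalized Holm intervals of \citet{BS14}.

\begin{proposition}\label{prop_proj}
In the normal case, let $\mu\mapsto\alpha^\mu\in\Delta_\alpha$ be continuous. Then the bounds \eqref{eq_proj} satisfy $H_B(L(x);x)\le\alpha$ for all $x$.
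\end{proposition}

\begin{proof}
Fix $x$ and $\delta>0$ with $\alpha+m\delta<1$. For $v\in\Delta_\alpha+\delta\one$ put $\mu_j(v)=x_j-\sigma_jz(v_j)$. By Brouwer's theorem, the map $v\mapsto\alpha^{\mu(v)}+\delta\one$ has a fixed point $v$. There $p_j(\mu_j(v);x_j)=v_j>\alpha_j^{\mu(v)}$ for all $j$. Hence $L(x)\le\mu(v)$ and $H_B(L(x);x)\le\alpha+m\delta$. Let $\delta\to0$.
\end{proof}

\begin{remark}
In the normal case the set $\{\mu:H_B(\mu;x)\le\alpha\}$ is convex, because $\Pb$ is convex on $[0,\infty)$. Any fixed weighted average of monotone rules that satisfy the budget condition is therefore valid. For instance, one may average the graphical bounds from different graphs and information weights.
\end{remark}

\subsection{Confidence bounds with maximal gain}

We stay in the normal case. Let $U_j(\mu_j)$ be the gain from establishing that $\theta_j>\mu_j$. We assume that each $U_j:\rr\to\rr$ is fixed in advance, concave and continuously differentiable with $U_j'>0$, and we put $U_j(-\infty)=-\infty$. Concavity means that a further increase of a bound is worth less when the bound is already high.

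Let $H$ be either $H_B$, or $H_F$ for a centred multivariate normal $F$ with variances $\sigma_j^2$. In both cases $H(\mu;x)=h(r)$ is a function of the margins $r_j=(x_j-\mu_j)/\sigma_j$. The function $h$ is continuous and satisfies
\[
\max_j\Pb(r_j)\le h(r)\le\sum_j\Pb(r_j),\qquad h(r')<h(r)\quad\text{if }0\le r\ll r'.
\]
Given $x$, we solve the equations
\begin{equation}\label{eq_gain}
\sigma_jU_j'(x_j-\sigma_jr_j)=\lambda\,\varphi(r_j)\quad(j=1,\ldots,m),\qquad h(r)=\alpha,
\end{equation}
for $r\in[0,\infty)^m$ and $\lambda>0$, and report $L_j^U(x)=x_j-\sigma_jr_j$. Lagrange conditions of this type are familiar from the optimal choice of fixed weights \citep{Sp72}. Here they are applied to the observed data.

\begin{theorem}\label{thm_gain}
The equations \eqref{eq_gain} have a unique solution for every $x$.
\begin{enumerate}[(a)]
\item The bounds $L^U$ are finite, informative and valid. With $H=H_B$ they are valid under arbitrary dependence.
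\item With $H=H_B$, the vector $L^U(x)$ is the unique maximizer of $\sum_jU_j(\mu_j)$ subject to $H_B(\mu;x)\le\alpha$. In particular, for every $x$,
\[
\sum_{j=1}^m U_j\big(L^U_j(x)\big)\ \ge\ \sum_{j=1}^m U_j\big(L_j(x)\big)
\]
whenever $L$ is a projection rule \eqref{eq_proj} with continuous levels.
\item The bounds obtained with $H_F$ are at least as large as those obtained with $H_B$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $g_j(r_j;x_j)=\sigma_jU_j'(x_j-\sigma_jr_j)/\varphi(r_j)$ is continuous, strictly increasing and unbounded in $r_j\ge0$, and it is non-increasing in $x_j$. For $\lambda\ge\lambda_0=\max_jg_j(0;x_j)$, the equations $g_j=\lambda$ define continuous, strictly increasing and unbounded functions $r_j(\lambda)$. Now $h(r(\lambda))$ is at least $1/2$ at $\lambda_0$ and decreases strictly to $0$. This gives existence and uniqueness. It also gives (c), since replacing $H_B$ by $H_F$ cannot increase $\lambda$.

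For (a), let $x\le x'$, with solutions $(r,\lambda)$ and $(r',\lambda')$. If $\lambda'>\lambda$, the monotonicity of the $g_j$ gives $r\ll r'$. This contradicts $h(r)=h(r')$, so
\begin{equation}\label{eq_lambda}
\lambda'\le\lambda .
\end{equation}
Suppose that $L_j^U(x')<L_j^U(x)$, or that $L_j^U(x')=L_j^U(x)$ and $x_j'>x_j$. In either case $r_j'>r_j$ and $U_j'(L_j^U(x'))\ge U_j'(L_j^U(x))$. Then \eqref{eq_gain} gives $\lambda'>\lambda$, contrary to \eqref{eq_lambda}. Thus $L^U$ is informative, and it is valid by Theorem~\ref{thm_main}.

For (b), let $\mu$ be a finite vector with $H_B(\mu;x)\le\alpha$. Its margins $s_j$ are positive because $\alpha<1/2$. By the concavity of $U_j$ and the convexity of $\Pb$ on $[0,\infty)$,
\[
U_j(\mu_j)-U_j(L_j^U(x))\le\lambda\varphi(r_j)(r_j-s_j)\le\lambda\big(\Pb(s_j)-\Pb(r_j)\big).
\]
The second inequality is strict unless $s_j=r_j$, and the right-hand sides sum to at most $0$. The last assertion of (b) follows from Proposition~\ref{prop_proj}.
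\end{proof}

The comparison in (b) holds for each data set. It therefore also holds against an analyst who picks the graph and the information weight after seeing the data, and it holds in expectation under every prior. Computing $L^U$ requires only nested one-dimensional root searches.

\begin{remark}[Estimated variance]
Suppose that $(X_j-\theta_j)/(Sd_j)$ has a $t$-distribution for each $j$, where the $d_j$ are known and $S$ is a common scale estimate. Let $f$ and $\bar T$ be its density and upper tail function. Use \eqref{eq_gain} with $f$, $Sd_j$ and $h(r)=\sum_j\bar T(r_j)$. For each value of $S$, the above proofs of informativeness and of the maximizing property are unchanged.

To verify coverage, let $r(\theta)$ solve $d_jU_j'(\theta_j)=\lambda f(r_j)$ and $h(r)=\alpha$. These equations do not involve $S$. At the data point with coordinates $\theta_j+Sd_jr_j(\theta)$, the bounds equal $\theta$. Since the rule is informative, an error requires $(X_j-\theta_j)/(Sd_j)\ge r_j(\theta)$ for some $j$. This has probability at most $\alpha$.
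\end{remark}

\subsection{Necessity of monotonicity and admissibility}\label{sec_converse}

In this subsection we consider the normal case and assume nothing but the validity of the marginal p-values. That is, $\mathcal P_\theta$ consists of all distributions that satisfy \eqref{eq_pvalue}. A valid rule $L$ is \emph{admissible} if every valid rule $L'\ge L$ equals $L$. The competitor $L'$ need not be monotone, informative or based on Bonferroni tests.

\begin{definition}
A continuous allocation $a:\rr^m\to\Delta_\alpha$ is \emph{$\beta$-slow} if, for all $x$, $k$ and $t>0$,
\[
\tfrac12\,\|a(x+t\ee_k)-a(x)\|_1\le\frac{\beta}{\sigma_k}\int_0^t a_k(x+y\ee_k)\,dy .
\]
\end{definition}

The left-hand side is the amount of level that is moved when $x_k$ changes. A fixed Lipschitz allocation that is bounded away from zero is $\beta$-slow with $\beta$ proportional to $\sigma_{\max}=\max_k\sigma_k$. The next theorem therefore applies to it in all sufficiently large samples. We put $\eta=\varphi(z(\alpha))/\alpha$, which is about $2.34$ for $\alpha=0.025$.

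\begin{theorem}\label{thm_converse}
Let $a$ be $\beta$-slow with $\beta<\eta/(2m+1)$. The following are equivalent.
\begin{enumerate}[(a)]
\item The bounds $L^a$ in \eqref{eq_La} are valid.
\item For all $k\ne j$, the level $a_j(x)$ is non-decreasing in $x_k$.
\end{enumerate}
If these conditions hold, then $L^a$ is informative and admissible.
\end{theorem}

The proof is in Appendix~\ref{app_converse}. As in the admissibility theory for p-value merging \citep{VWW22}, it rests on a least favourable dependence structure. Appendix~\ref{app_slow} derives the following consequence.

\begin{corollary}\label{cor_adm}\
\begin{enumerate}[(a)]
\item For every complete graph, the graphical bounds are admissible if
\[
\sigma_{\max}\log(1/q)<\eta/(2m+1).
\]
\item Suppose that every $U_j'(\mu)e^{\gamma\mu}$ is non-decreasing in $\mu$. Then the bounds $L^U$ with $H=H_B$ are admissible if
\[
\sigma_{\max}\gamma<z(\alpha)/(2m+1).
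\]
\end{enumerate}
\end{corollary}

Admissibility does require some restriction on the speed. Let $m\ge2$ and $\sigma_j=1$, and report for all parameters the common bound $\mu$ that solves $\sum_j\Pb(x_j-\mu)=\alpha$. This rule is monotone and spends the whole level. It is nevertheless strictly smaller than the common bound $\min_jx_j-z(\alpha)$. The latter is valid, because it can only fail if $X_i-z(\alpha)\ge\theta_i$ for an index $i$ that minimizes $\theta_i$.

\section{Examples}\label{sec_examples}

\subsection{Exponential gain}

Let $\sigma_j=1$ and $U_j(\mu)=-v_je^{-\gamma\mu}$, with importance weights $v_j>0$ and $\gamma>0$. Taking logarithms in \eqref{eq_gain} gives
\[
L_j^U(x)=x_j+\gamma-\sqrt{c+2\gamma x_j-2\log v_j},
\]
where the single constant $c=c(x)$ is determined by $h(r)=\alpha$.

For example, take $m=2$, $v_1=v_2=\gamma=1$, $\alpha=0.025$ and $H=H_B$. At $x=(5,\,2.1)$, the Bonferroni bounds are $(2.76,\,-0.14)$. The optimal levels are $(0.0022,\,0.0228)$ and give the bounds $(2.15,\,0.10)$. Both hypotheses are rejected, both bounds are positive, and the two unadjusted p-values of the bounds add up to $0.025$.

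\subsection{Graphical procedures with known correlations}

An additive gain does not express gatekeeping, so graphs remain useful when the hypotheses are ordered. Let $X\sim N(\theta,\Sigma)$ with a known non-singular $\Sigma$, and put $Z_j=(X_j-\theta_j)/\sigma_j$. Let $L$ be the graphical bounds for any complete graph and any $q$. By \eqref{eq_fixed}, $L=L^a$ with $a(x)=\alpha^{L(x)}$.

As in the weighted parametric tests of \citet{B11}, we inflate the levels by a common factor. Let $c(x)\ge1$ be the largest $c$ with
\[
P\big(Z_j\ge z(c\,a_j(x))\text{ for some }j\big)\le\alpha .
\]
The inflated bounds need not be monotone, so we pass to their monotone envelope. For a fixed $t\in(0,1)$, which may be arbitrarily small, define
\[
M_j(x)=x_j-\sigma_jz\big(c(x)a_j(x)\big),\qquad L_j^*(x)=\inf_{y\ge x}M_j(y),\qquad \tilde L=(1-t)L^*+tL .
\]

\begin{theorem}\label{thm_corr}
The bounds $\tilde L$ are valid and informative, and $\tilde L\ge L$. They are finite exactly where the graphical bounds are finite. Moreover, $\tilde L_j(x)>L_j(x)$ whenever $0<a_j(x)<\alpha$.
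\end{theorem}

\begin{proof}
Since $L$ is monotone and $L\le M$, we have $L\le\tilde L\le L^*\le M$. The rule $L^*$ is monotone and hence Lebesgue measurable. As $L$ is informative, so is $\tilde L$. By construction $H_F(M(x);x)\le\alpha$, so Theorem~\ref{thm_main} shows that $\tilde L$ is valid. Both $L_j(x)$ and $M_j(x)$ are finite exactly when $a_j(x)>0$.

Now let $0<a_j(x)<\alpha$. Choose $\delta>0$ so small that
\[
\delta\le L_j(x+\ee_j)-L_j(x)\qquad\text{and}\qquad b:=p_j(L_j(x)+\delta;x_j)<\alpha .
\]
Let $y\ge x$. If $L_j(y)\ge L_j(x)+\delta$, then also $M_j(y)\ge L_j(x)+\delta$. Otherwise $y_j<x_j+1$, and therefore
\[
0<b':=p_j(L_j(x);x_j+1)\le a_j(y)\le b .
\]
In this case some $k\ne j$ has $a_k(y)\ge(\alpha-b)/m$. The Bonferroni sum for the levels $a(y)$ thus exceeds the probability of the union by at least
\[
\omega=\min_{k\ne j}P\big(Z_j\ge z(b'),\ Z_k\ge z((\alpha-b)/m)\big)>0 .
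\]
Multiplying the levels by $c$ increases the probability of the union by at most $(c-1)\alpha$. Hence $c(y)\ge1+\omega/\alpha$. Since $z'\le-1$, this gives $M_j(y)\ge L_j(y)+\sigma_jb'\omega/\alpha$. Combining the two cases,
\[
L_j^*(x)\ge L_j(x)+\min(\delta,\ \sigma_jb'\omega/\alpha). \qedhere
\]
\end{proof}

Whether a gatekeeper opens is still decided by the original bounds $L$. The price of the improvement is computational, since $L^*$ involves a global minimization in $m$ variables.

\subsection{Graphical bounds without iteration}

The graphical bounds are computed by iterating towards the solution of \eqref{eq_fixed}. Theorem~\ref{thm_main} also permits a single evaluation of the dual graph. Fix a vector $d\in\rr^m$, for example the Bonferroni margins, and put
\[
a(x)=\alpha^{x-d}.
\]
By \eqref{eq_graph}, $a_j$ is non-decreasing in $x_k$ for $k\ne j$, and $a_j(x+t\ee_j)\ge q^ta_j(x)$ for $t>0$. We also have $-u\,z'(u)=u/\varphi(z(u))\le1/\eta$ for $u\le\alpha$. Hence $\sigma_jz(a_j(x))$ grows in $x_j$ at a rate of at most $\sigma_j\log(1/q)/\eta$. If $\sigma_{\max}\log(1/q)<\eta$, the bounds $L^a$ are therefore informative and valid under arbitrary dependence.

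\section{Discussion}\label{sec_discussion}

Theorem~\ref{thm_main} separates the design of an SCI from the proof of its coverage. The bounds may come from a graph, an optimization problem or a posterior distribution. What must be fixed in advance is the rule, and what must be checked are monotonicity and the budget condition. On a finite sample space both can be checked by enumeration.

\paragraph{The price in rejections.} If a rule satisfies the budget condition for $H_B$, the p-values of the hypotheses it rejects sum to at most $\alpha$. Holm's procedure rejects both of two hypotheses with p-values $0.4\alpha$ and $0.9\alpha$, and no such rule does. By Proposition~\ref{prop_proj}, this gap persists for every graph, every information weight and every other continuous choice of levels. In particular, it does not close as $q\to0$. Our principle thus complements sequential rejection and does not contain it.

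\paragraph{Restrictions and outlook.} The gain in Theorem~\ref{thm_gain}(b) is maximal among rules that satisfy the budget condition. Valid rules outside this class can have a larger gain on particular data sets. The comparison with all valid rules is the admissibility result, which requires slow variation, and we do not claim that the constant $2m+1$ is sharp. We do not know whether condition (b) of Theorem~\ref{thm_converse} implies validity without any restriction on the speed. Finally, Theorem~\ref{thm_main} uses one real statistic per parameter. Extensions to separately estimated standard errors and to group sequential trials would be of interest.

\appendix

\section{Proof of Theorem~\ref{thm_converse}}\label{app_converse}

After rescaling we may assume that all $\sigma_k=1$. We write $L=L^a$. We use the standard fact that $u/\varphi(z(u))$ is increasing in $u$.

\subsection{Sufficiency of condition (b)}

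Changing one coordinate at a time shows that $a$ is Lipschitz. It also shows that, along any Lipschitz path $x(t)$,
\begin{equation}\label{eq_path}
\frac12\Big\|\frac{d}{dt}a(x(t))\Big\|_1\le\beta\sum_{k=1}^m a_k(x(t))\,\Big|\frac{dx_k}{dt}\Big|\qquad\text{for almost all }t.
\end{equation}
The levels have a constant sum. Hence the left-hand side of \eqref{eq_path} equals the total rate of decrease of the levels, and it bounds the absolute rate of change of each single level.

Along a line in direction $\ee_j$ we thus have $|\partial_ja_j|\le\beta a_j$. So $a_j$ is either identically zero or positive on the line. In the second case,
\[
|\partial_jz(a_j)|\le\beta a_j/\varphi(z(a_j))\le\beta/\eta<1 .
\]
Therefore $L_j$ is non-decreasing in $x_j$, and strictly increasing where it is finite. It follows that (b) is equivalent to the monotonicity of $L$. Under (b), $L$ is informative, and it is valid by Corollary~\ref{cor_main}(a).

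\subsection{Necessity and admissibility}

Both remaining assertions follow from one lemma, in which we do not assume (b).

\begin{lemma}\label{lem_rigid}
If $L'\ge L$ is valid and $x^\circ\ll x^*$, then $L'(x^\circ)\le L(x^*)$.
\end{lemma}

Indeed, $L$ is continuous as a map into $[-\infty,\infty)^m$. If $L$ is valid, the lemma with $L'=L$ shows that $L$ is monotone, which is (b). For any valid $L'\ge L$, letting $x^*\downarrow x^\circ$ gives $L'(x^\circ)\le L(x^\circ)$. This is admissibility.

\begin{proof}[Proof of Lemma~\ref{lem_rigid}]
Suppose that $L_i'(x^\circ)>L_i(x^*)$ for some $i$. We construct a distribution under which $L'$ fails with probability greater than $\alpha$.

\emph{Step 1: change of coordinates.} Since $\beta<\eta/(2m+1)$, there are $\bar\alpha\in(\alpha,1)$ and $0<\kappa<1/(2m+1)$ such that
\[
\beta u/\varphi(z(u))\le\kappa\qquad\text{for }0<u\le\bar\alpha .
\]
Let $a^*=a(x^*)$. Put $u_k^*=a_k^*$ if $a_k^*>0$, and choose some $u_k^*\in(0,\alpha]$ otherwise. Define $\theta_k=x_k^*-z(u_k^*)$. If $a_i^*>0$, then $\theta_i=L_i(x^*)$. If $a_i^*=0$, we can make $\theta_i$ as small as we like through the choice of $u_i^*$. In both cases we may assume that
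\begin{equation}\label{eq_extra}
L_i'(x^\circ)\ge\theta_i .
\end{equation}

From now on we describe a data point $x$ by its p-values $u_k=\Pb(x_k-\theta_k)$. Then $x^*$ corresponds to $u^*$, and $x^\circ$ corresponds to a point $u^\circ\gg u^*$. The inequality $L_k\ge\theta_k$ is equivalent to $u_k\le a_k$. Along Lipschitz paths in compact subsets of $(0,\bar\alpha]^m$, inequality \eqref{eq_path} gives
\begin{equation}\label{eq_upath}
\frac12\Big\|\frac{da}{dt}\Big\|_1\le\kappa\sum_{k=1}^m\frac{a_k}{u_k}\,\Big|\frac{du_k}{dt}\Big| .
\end{equation}

\emph{Step 2: raising all p-values.} For $t\ge0$ let $u_k(t)=\min(u_k^*+t,\bar\alpha)$, and let $b(t)$ be the vector of levels at $u(t)$. We claim that $b(t)\le u(t)$ for all $t$.

This is true at $t=0$, and the set of $t$ for which it is true is closed. If it holds at $t_0$, then $b(t)\le2u(t)$ on some interval to the right of $t_0$. On this interval each $b_k$ changes at a rate of at most $2\kappa m<1$, by \eqref{eq_upath}. Hence $b_k(t)\le u_k^*+t$ there. Since also $b_k(t)\le\alpha<\bar\alpha$, the claim follows.

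Let $V_j(t)$ be the integral over $[0,t]$ of the negative part of the derivative of $b_j$. By the claim and \eqref{eq_upath},
\[
b_j(t)\ge a_j^*-V_j(t),\qquad \sum_{j=1}^m V_j(t)\le\kappa mt .
\]
Define
\[
s_j(t)=\frac{V_j(t)+\kappa t}{1-\kappa}.
\]
Each $s_j$ is a continuous, strictly increasing bijection of $[0,\infty)$, and
\begin{equation}\label{eq_rho}
\sum_{j=1}^m s_j(t)\le\rho t,\qquad\text{where }\rho=\frac{2\kappa m}{1-\kappa}<1 .
\end{equation}

\emph{Step 3: points at which $L$ fails.} Let $0<s<a_j^*$ and $t=s_j^{-1}(s)$. Let $u^{j,s}$ be the point obtained from $u(t)$ by lowering the $j$th coordinate to $a_j^*-s$. We show that $L_j\ge\theta_j$ at $u^{j,s}$.

If not, then $a_j<u_j$ on the whole segment from $u(t)$ to $u^{j,s}$, because $L_j$ is non-decreasing in $x_j$. This segment has length at most $t+s$, and only the $j$th coordinate moves. By \eqref{eq_upath}, the level at its end satisfies
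\[
a_j\ge a_j^*-V_j(t)-\kappa(t+s)=a_j^*-s=u_j^{j,s}.
\]
This is a contradiction.

\emph{Step 4: the distribution.} Let $\delta=\min_k(u_k^\circ-u_k^*)>0$ and $\epsilon=\min\{(1-\rho)\delta,\ \bar\alpha-\alpha\}$. We define the distribution of a random vector $W$ of p-values as the sum of three parts.
\begin{itemize}
\item For each $j$, take the image of Lebesgue measure on $(0,a_j^*)$ under $s\mapsto u^{j,s}$. We call this the mass of type $j$. The total over all types is $\alpha$.
\item Put an atom of mass $\epsilon$ at $u^\circ$.
\item Take the image of Lebesgue measure on $(\alpha+\epsilon,1)$ under $v\mapsto v\one$.
\end{itemize}

We verify that $P(W_k\le v)\le v$ for all $k$ and $v\in[0,1]$. For $v\ge\alpha+\epsilon$ this is clear, since the first two parts have total mass $\alpha+\epsilon$. Let $v<\alpha+\epsilon$, so that $v<\bar\alpha$ and the third part does not contribute.

If $v<u_k^*$, only type $k$ contributes, and it contributes at most $v$. Now let $v=u_k^*+t$ with $t\ge0$. Type $k$ contributes at most $u_k^*$, and each type $j\ne k$ contributes at most $s_j(t)$. The atom contributes only if $t\ge\delta$, and then $\epsilon\le(1-\rho)t$. By \eqref{eq_rho}, the total is at most $u_k^*+t=v$.

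Thus the distribution of $X_k=\theta_k+z(W_k)$, $k=1,\ldots,m$, belongs to $\mathcal P_\theta$. The rule $L'$ fails on the first part by Step~3 and $L'\ge L$. It fails on the atom by \eqref{eq_extra}. Its error probability is at least $\alpha+\epsilon$, which contradicts its validity.
\end{proof}

\section{Proof of Corollary~\ref{cor_adm}}\label{app_slow}

Both rules are monotone and have the form $L=L^a$ with $a(x)\in\Delta_\alpha$. Let $x'=x+t\ee_k$ with $t>0$. By monotonicity, $a_j(x')\ge a_j(x)$ for $j\ne k$. Hence
\[
\tfrac12\|a(x')-a(x)\|_1=a_k(x)-a_k(x')\ge0 ,
\]
and $0\le L_k(x')-L_k(x)\le t$ if $a_k(x)>0$. To prove that $a$ is $\beta$-slow, it suffices to show that
\begin{equation}\label{eq_rate}
a_k(x')\ge e^{-\beta t/\sigma_k}a_k(x).
\end{equation}
Indeed, $a$ is then Lipschitz in each coordinate, with $0\le-\partial_ka_k\le\beta a_k/\sigma_k$ almost everywhere on each line in direction $\ee_k$. We may assume that $a_k(x)>0$.

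For the graphical bounds, \eqref{eq_graph}, \eqref{eq_fixed} and $L(x')\ge L(x)$ give $a_k(x')\ge q^ta_k(x)$. So \eqref{eq_rate} holds with $\beta=\sigma_{\max}\log(1/q)$, and Theorem~\ref{thm_converse} yields (a).

For $L=L^U$, equations \eqref{eq_gain} and \eqref{eq_lambda} give
\[
\frac{\varphi(z(a_k(x')))}{\varphi(z(a_k(x)))}\ge\frac{U_k'(L_k(x'))}{U_k'(L_k(x))}\ge e^{-\gamma t}.
\]
The derivative of $\log\varphi(z(u))$ with respect to $\log u$ equals $z(u)u/\varphi(z(u))$. The function $r\mapsto r\Pb(r)/\varphi(r)$ is increasing for $r>0$, by the Mills ratio inequality $\Pb(r)/\varphi(r)>r/(1+r^2)$. The derivative is therefore at least $z(\alpha)/\eta$ for $u\le\alpha$. It follows that
\[
\log\frac{a_k(x)}{a_k(x')}\le\frac{\eta\gamma t}{z(\alpha)} .
\]
So \eqref{eq_rate} holds with $\beta=\sigma_{\max}\gamma\eta/z(\alpha)$, and Theorem~\ref{thm_converse} yields (b). \qed

\end{document}
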